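\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathptmx,microtype,amsthm,amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand\Gnp{\mathcal{G}_{n,p}}
\renewcommand{\P}{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\eps{\varepsilon}
\newcommand\ex{\operatorname{ex}}
\newcommand\bs{\mathbf{s}}
\newcommand\bt{\mathbf{t}}
\newcommand\bu{\mathbf{u}}
\newcommand\bv{\mathbf{v}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Logarithmic factors in graph bootstrap percolation]
{Optimal logarithmic factors in graph bootstrap percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolesnik, Makai, Nenadov, P\'erez-Gim\'enez, Pra{\l}at and Zhukovskii showed that the $H$-bootstrap percolation threshold is $p_c=n^{-1/\rho+o(1)}$, where $\rho=\rho(H)$ is the critical activation density. They asked whether $p_c=O(n^{-1/\rho})$ whenever $\rho>1$.

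We answer this question in the negative, and find the best bounds that hold in general. For every $H$ with $\rho>1$, the order of $np_c^\rho$ lies between $\log^{1-\rho}n$ and $\log n/\log\log n$. For every large integer $\rho$, both extremes are attained by connected graphs. When $\rho$ has denominator $b$, the upper bound improves to its $b$th root.
\end{abstract}

\maketitle

\section{Introduction}

Bootstrap percolation, which arose in the physics of disordered magnets \cite{CLR79}, asks when a local rule can spread a sparse random set over a whole system. Its analogue for edges goes back to the work of Bollob\'as \cite{Bol68} on weak saturation. Fix a graph $H$, and declare the edges of a graph $G$ {\it active}. Whenever all but one of the edges in a copy of $H$ on $V(G)$ are active, the last one becomes active too. We write $\langle G\rangle_H$ for the final graph, and say that $G$ {\it percolates} if this graph is complete. Balogh, Bollob\'as and Morris \cite{BBM12} posed the problem of locating
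\[
p_c=p_c(n,H)=\inf\{p:\P(\Gnp\text{ percolates})\ge1/2\}.
\]

For cliques, the answer is known precisely. We have $p_c(n,K_4)\sim(3n\log n)^{-1/2}$ (see \cite{Kol22}), whereas for larger cliques there is no logarithmic factor \cite{BKKP25}. The exponent for general $H$ was found recently by Kolesnik, Makai, Nenadov, P\'erez-Gim\'enez, Pra{\l}at and Zhukovskii \cite{KMN26}. They proved that $p_c=n^{-1/\rho+o(1)}$, where
\begin{equation}\label{E_rho}
\rho=\rho(H)=\inf_{(e,A)}\ \max_{e\subset F\subseteq A\cup e}\frac{e(F)-1}{v(F)-2}
\end{equation}
is the {\it critical activation density}. The infimum is over all graphs $A$ and edges $e$ of $\langle A\rangle_H\setminus A$.

\subsection{Main results}
The case $\rho\le1$ is treated by hitting time results in \cite{KMN26}, so suppose that $\rho>1$. If $\rho$ is rational, let $b$ be its denominator in lowest terms. Otherwise, let $b$ be any positive integer. The bounds in \cite{KMN26} are
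\[
\Omega(\log^{-\rho}n)\le np_c^\rho\le O(\log^{2+2/b}n).
\]
We improve both of them.

\begin{thm}\label{T_main}
For every graph $H$ with $\rho=\rho(H)>1$,
\[
\Omega(\log^{1-\rho}n)\le np_c^\rho\le
O\bigg(\Big(\frac{\log n}{\log\log n}\Big)^{1/b}\bigg).
\]
\end{thm}

Bartha and Kolesnik \cite{BK24} proved that $np_c^\rho=O(1)$ for strictly balanced $H$. In \cite[\S1.6]{KMN26} it is asked whether this holds for all $H$ with $\rho>1$. Our second result shows that it does not, and that neither bound in Theorem~\ref{T_main} can be improved in general.

\begin{thm}\label{T_ex}
For every sufficiently large integer $r$, there are connected graphs $H^-$ and $H^+$ with $\rho(H^-)=\rho(H^+)=r$ such that
\[
n\,p_c(n,H^-)^r=\Theta(\log^{1-r}n),\qquad
n\,p_c(n,H^+)^r=\Theta\Big(\frac{\log n}{\log\log n}\Big).
\]
\end{thm}

\subsection{Outline}
The lower and upper bounds in Theorem~\ref{T_main} are proved in Sections~\ref{S_LB} and~\ref{S_UB}. Theorem~\ref{T_ex} is proved in Section~\ref{S_ex}.

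\subsection{Our approach}
The lower bound is the simplest part. We use the idea from \cite{KMN26} that dense parts of witness graphs have an Aizenman--Lebowitz property \cite{AL88}, and count these parts as in \cite{BK24}.

For the upper bound, we use the unfolding method of \cite{KMN26}, which embeds a witness graph by a long series of small extensions. The new difficulty is that, at our density, some of these extensions do not exist. For instance, if $\rho$ is an integer, then many $\rho$-sets have no common neighbor. We therefore keep the embedding away from a family of exceptional sets. We also cut each extension into steps in which vertices of large degree are far from the roots. The first few levels of a step are embedded greedily, and the rest by Janson's inequality.

The graph $H^+$ forces the dynamics to count. There are about $np^r$ special vertices, called labels. Activity is passed along chains of gadgets, and each step of a chain uses up one label. For polylogarithmic $np^r$, a chain needs order $\log n/\log\log n$ steps to reach a gadget that sets off percolation.

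\subsection{Questions}
Our examples have large integer $\rho$, and we leave open whether Theorem~\ref{T_main} is optimal for each other value of $\rho$.

\begin{question}
Is the exponent $1/b$ best possible for every $b\ge2$? Is there a graph with $\rho=2$ and $p_c\gg n^{-1/2}$?
\end{question}

\subsection{Preliminaries}
Throughout, $h=v(H)$, and we identify an edge with its pair of vertices. For a vertex set $Y$ spanning $e(Y)$ edges, let
\[
d(Y)=\rho|Y|-e(Y).
\]
Such functions are standard in the study of sparse random graphs \cite{SS88}. For $X$ disjoint from $Y$, let $e(Y/X)=e(X\cup Y)-e(X)$ and $d(Y/X)=\rho|Y|-e(Y/X)$. Both $d$ and $d(\cdot/X)$ satisfy
\begin{equation}\label{E_sub}
d(Y\cup Y')+d(Y\cap Y')=d(Y)+d(Y')-e(Y\setminus Y',Y'\setminus Y),
\end{equation}
where the last term counts the edges between the two sets. On sets of bounded size, the non-zero values of $d$ and $d(\cdot/X)$ are bounded away from $0$.

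We use the weighted form of Janson's inequality (see \cite[Theorem 2.14]{JLR00} and \cite[Lemma A.1]{PRR20}). Let $\xi=\sum_iw_i\mathbf 1\{E_i\subseteq\Gnp\}$, for edge sets $E_i$ and weights $w_i\ge0$. Then, for $0\le t\le\E\xi$,
\begin{equation}\label{E_Jan}
\P(\xi\le\E\xi-t)\le e^{-t^2/2\Delta},\qquad
\Delta=\sum_{i,j:\,E_i\cap E_j\ne\emptyset}w_iw_jp^{|E_i\cup E_j|}.
\end{equation}

\section{Lower bound when $\rho(H)>1$}\label{S_LB}

The aim of this section is the following result.

\begin{thm}\label{T_LB}
Let $\rho>1$ and $np^\rho\log^{\rho-1}n=\eps$. If $\eps>0$ is a small enough constant then, with high probability, $\Gnp$ does not percolate.
\end{thm}

The next lemma is a variant of the argument in \cite[\S2]{KMN26}.

\begin{lemma}\label{L_AL}
Let $L\ge h$, and suppose that no $Y\subseteq V(G)$ with $L<|Y|\le2L$ has $d(Y)\le\rho h$. Then, for every edge $e$ of $\langle G\rangle_H\setminus G$, there is a set $Y$ with $1\le|Y|\le L$ and $d(Y/e)\le0$.
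\end{lemma}

\begin{proof}
Call $Y\supseteq X$ {\it dense over $X$} if $d(Y)\le d(Z)$ whenever $X\subseteq Z\subseteq Y$. By \eqref{E_sub}, we then have $d(Y\cup Z)\le d(Z)$ for all $Z\supseteq X$. Hence a union of dense sets over $X$ is dense over $X$, and $Y\cup X'$ is dense over any $X'\supseteq X$.

If $|X|\le h$, then no dense set over $X$ has size in $(L,2L]$. Therefore one of those of size at most $L$, say $C(X)$, contains all the others, and $C(f)\subseteq C(X)$ for every pair $f\subseteq X$. Moreover, $d(Y/C(f))>0$ for all non-empty $Y\subseteq C(X)\setminus C(f)$. Indeed, for a minimal counterexample $Y$, the set $C(f)\cup Y$ would be dense over $f$.

We claim that each edge $f$ of $\langle G\rangle_H$ lies in $\langle A_f\rangle_H$ for some graph $A_f$ that induces $G[C(f)]$ on $C(f)$, and in which $d(Y/C(f))>0$ for all non-empty $Y$ outside $C(f)$. We use induction on the activation time. If $f\in G$, take $A_f=G[C(f)]$. Otherwise, let $f$ complete a copy of $H$ with vertex set $X$. To obtain $A_f$, start with $G[C(X)]$ and, for each other edge $g$ of this copy, attach a disjoint copy of $A_g$ along $C(g)$. A set $Y$ splits into $Y_0=Y\cap C(X)$ and sets $Y_g\subseteq V(A_g)\setminus C(g)$, and
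\[
d(Y/C(f))\ge d(Y_0/C(f))+\sum_gd(Y_g/C(g))>0.
\]
This proves the claim. If $C(e)=e$, then $(e,A_e)$ contradicts \eqref{E_rho}. So we may take $Y=C(e)\setminus e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_LB}]
Let $L=\log n$. For $L<y\le2L$, the expected number of $y$-sets spanning at least $\rho(y-h)$ edges is at most
\[
(en/y)^y\,O(yp)^{\rho(y-h)}\le p^{-\rho h}\,O(np^\rho y^{\rho-1})^y\le 1/n,
\]
if $\eps$ is small. So Lemma~\ref{L_AL} applies with high probability. By the same count, a fixed pair $e$ has a set $Y$ as in the lemma with probability at most $\sum_{1\le y\le L}O(\eps(y/L)^{\rho-1})^y=o(1)$. Hence, with high probability, $e$ is never active.
\end{proof}

\section{Upper bound when $\rho(H)>1$}\label{S_UB}

We turn to the upper bound. Let $M$ be a large constant, and put
\[
\Lambda=M\frac{\log n}{\log\log n},\qquad \kappa=\Lambda^{1/b},\qquad N=\lfloor n/2\rfloor .
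\]

\begin{thm}\label{T_UB}
Let $\rho>1$ and $Np^\rho=\kappa$. Let $G=G_1\cup G_2$, where $G_1$ and $G_2$ are independent copies of $\Gnp$. If $M$ is large enough then, with high probability, $G$ percolates.
\end{thm}

Fix disjoint sets $V_1,V_2\subseteq[n]$ of size $N$, and the constants
\[
x_0=\lceil3b+12\rho b^2\rceil,\quad x_1=1+(\rho+1)x_0,\quad
\theta=\frac1{20x_1},\quad \eps=\frac1{2\rho+2},\quad \delta=\theta\eps .
\]
Define $\eta$ by $p^{-\eta}=\kappa^\theta$, and let $K=(\rho+1)h$ and $k=2K/\eta$. Implicit constants will depend only on $H$ and $b$. Note that $\eta=\Theta(\log\log n/\log n)$, so $k^k=n^{O(1)}$ and $k=O(\Lambda/M)$. In particular, we may assume that $k\le\Lambda$. Note also that $b$ divides $x$ whenever $x$ and $\rho x$ are integers.

\subsection{Extensions and clean sets}
An {\it extension} $(X,W)$ of a set $X\subseteq[n]$ is a graph on $X$ and a set $W$ of new vertices, in which every edge meets $W$. An {\it embedding} of it is an injection $\phi:X\cup W\to[n]$ that fixes $X$ pointwise and maps edges to edges.

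We call $X\subseteq[n]$ a {\it base} if $|X|\le k$ and $d(X)\le3K$ in $G$. Our union bounds will be over bases, rather than all small sets. The gain is that
\begin{equation}\label{E_bases}
\sum_X\P(X\text{ is a base})\le\sum_{x\le k}n^x(2k^2p)^{\rho x-3K}=n^{O(1)}.
\end{equation}

\begin{definition}
An {\it atom} is an extension $(T,Z)$ with $1\le|Z|\le x_0$ and no isolated vertex, such that $d(Z/T)=0$ and $d(Y/T)>0$ for all non-empty $Y\subsetneq Z$. A {\it copy} of it is an embedding in $G_1$ with $\phi(Z)\subseteq V_1$. A set $T$ is {\it poor} if some atom $(T,Z)$ has fewer than $\kappa^{|Z|}/2$ copies. A set is {\it clean} if it has no poor subset, and an embedding is clean if its image is.
\end{definition}

For an atom, we have $|T|\le\rho x_0$ and $\kappa^{|Z|}\ge\Lambda$. Each set $T$ carries $O(1)$ atoms.

\begin{lemma}\label{L_poor}
Any $s\le\Lambda$ distinct sets $T_1,\dots,T_s$ are all poor with probability at most $e^{-\Omega(s\Lambda)}$.
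\end{lemma}

\begin{proof}
There are $O(1)^s$ ways to choose an atom on each $T_i$. For each choice, some $s'=\Omega(s)$ of the atoms have the same number $z$ of new vertices. Let $\xi$ count those of their copies whose new vertices avoid $\bigcup_iT_i$. Then $\E\xi=(1-o(1))s'\kappa^z$.

Two copies with a common edge have $x\ge1$ common new vertices. If $x<z$, or if they belong to different $T_i$, then they share at most $\rho x-\Omega(1)$ edges. Such pairs contribute $p^{\Omega(1)}\log^{O(1)}n$ to $\Delta$, and the other pairs contribute $O(\E\xi)$. By \eqref{E_Jan}, $\P(\xi\le s'\kappa^z/2)\le e^{-\Omega(s\Lambda)}$.
\end{proof}

\begin{lemma}\label{L_typ}
With high probability, the following statements hold.
\begin{enumerate}[nosep,label=\rm(G\arabic*)]
\item Every extension $(T,Z)$ with at most $x_1$ vertices, in which each non-empty $Y\subseteq Z$ meets more than $\rho|Y|$ edges, has $O(1)$ embeddings in $G_1$.
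\item The empty set is clean. If $X$ is clean and $|X|\le k$, then $X\cup\{v\}$ is clean for all but $O(n/k^2)$ vertices $v$.
\item If $X$ is a clean base, then every atom $(T,Z)$ with $T\subseteq X$ has at least $\kappa^{|Z|}/4$ copies for which $\phi(Z)$ avoids $X$ and $X\cup\phi(Z)$ is clean.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (G1) is the usual bound for rigid extensions \cite{SS88}. By the first moment method, with high probability, $d\ge0$ in $G_1$ on all sets of any given bounded size. Start from $T$, and add the images of the embeddings one at a time. Each image that is not yet covered lowers $d$ by $\Omega(1)$. Hence $O(1)$ vertices cover them all.

For (G2), the empty set is dealt with by Lemma~\ref{L_poor}. Let $q=\rho x_0$, $m=\lceil n/k^{q+2}\rceil$ and $s=\lfloor\Lambda\rfloor$. For a fixed set $T$, the probability that $T\cup\{v\}$ is poor for at least $m$ vertices $v\notin T$ is at most
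\[
\binom ns e^{-\Omega(s\Lambda)}\Big/\binom ms=e^{-\Omega(\Lambda^2)}.
\]
As $\Lambda^2\gg\log n$, with high probability this happens for no $T$ with $|T|\le q$. Since $X$ has $O(k^q)$ such subsets, (G2) follows.

Suppose that (G1) holds, but (G3) fails for $X$ and $(T,Z)$. By (G1), each vertex lies in $\phi(Z)$ for $O(1)$ copies $\phi$, so $\phi(Z)$ meets $X$ for only $O(k)\le\Lambda/8$ of them. As $T$ is not poor, at least $\Lambda/8$ other copies create a poor subset of $X\cup\phi(Z)$, which must meet $\phi(Z)$. For a small constant $c$, we can choose $s=\lceil c\Lambda\rceil$ of these copies with disjoint sets $\phi(Z)$. Their poor sets are then distinct.

Being poor is a decreasing event. Being a base and containing the copies are increasing events, on disjoint sets of edges. By Harris's inequality and Lemma~\ref{L_poor}, the probability that $X$ is a base and such copies exist is at most
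\[
\P(X\text{ is a base})\big(\kappa^{|Z|}k^{O(1)}\big)^se^{-\Omega(s\Lambda)}
=\P(X\text{ is a base})\,e^{-\Omega(\Lambda^2)}.
\]
We conclude by summing over the atoms and using \eqref{E_bases}.
\end{proof}

\subsection{Tame extensions}
For $Y\subseteq W$, let $D(Y)$ be the sum of the degrees of the vertices of $Y$ in the extension $(X,W)$. We call the extension {\it tame} if
\begin{equation}\label{E_tame}
d(Y/X)\ge\eta\,(\eps D(Y)-2|Y|)\qquad\text{for all }Y\subseteq W.
\end{equation}

\begin{prop}\label{P_tame}
With high probability, every tame extension of a clean base, with at most $k$ vertices in total, has a clean embedding in $G$.
\end{prop}

To prove this, fix such an extension $(X,W)$. Call $Y\subseteq W$ {\it tight} if $d(Y/X)=0$. By \eqref{E_tame}, sets of bounded size have $d(Y/X)\ge0$. So, by \eqref{E_sub}, if $Y$ and $Y'$ are tight and of bounded size, then $Y\cup Y'$ and $Y\cap Y'$ are tight, and no edge joins $Y\setminus Y'$ to $Y'\setminus Y$.

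Let $R$ be the union of all tight sets of size at most $x_0$. For $v\in R$, let $\bar v$ be the smallest tight set containing $v$. By \eqref{E_tame}, the vertices of $R$ have degree $O(1)$.

Group the vertices of $R$ with the same $\bar v$ into {\it blocks}, and order the blocks by increasing $|\bar v|$. Let $Z$ be the block of $v$. Then $\bar v\setminus Z$ is a union of sets $\bar u$, so it is tight and consists of earlier blocks. It contains every neighbor of $Z$ in an earlier block, since adjacent $u,v\in R$ satisfy $u\in\bar v$ or $v\in\bar u$. By the minimality of $\bar v$, it follows that $Z$ is an atom over its neighbors in $X$ and the earlier blocks. Consequently, every union of sets $\bar v$ is tight.

Put $X'=X\cup R$ and $W'=W\setminus R$. For $Y\subseteq W'$, let $\mu(Y)=N^{|Y|}p^{e(Y/X')}$.

\begin{lemma}\label{L_deep}
Let $Y\subseteq W'$ be non-empty. Then
\begin{equation}\label{E_mu}
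\mu(Y)\ge\kappa^{0.9|Y|+\delta D(Y)}.
\end{equation}
If $|Y|=O(1)$, then $d(Y/X')\ge0$. If $|Y|<4b$ and $d(Y/X')=0$, then $Y$ has a neighbor $v\in R$ with $|\bar v|\ge4b$.
\end{lemma}

\begin{proof}
Obtain $Y^+$ from $Y$ by adding $\bar v$ for every neighbor $v\in R$ of $Y$. Then $d(Y/X')=d(Y^+/X)$ and $|Y^+|\le|Y|+x_0e(Y/X')$. By \eqref{E_tame}, we get $e(Y/X')\le(\rho+1)|Y|$ for large $n$, and so $|Y^+|\le x_1|Y|$. The second statement follows. Using \eqref{E_tame} again,
\[
\mu(Y)=\kappa^{|Y|}p^{-d(Y^+/X)}\ge\kappa^{|Y|+\theta(\eps D(Y)-2x_1|Y|)},
\]
which is \eqref{E_mu}. In the last statement, $|Y|\le3b$, and $Y$ has at most $3\rho b$ neighbors in $R$. The set $Y^+$ is tight and not contained in $R$, so $|Y^+|>x_0\ge3b+3\rho b\cdot4b$.
\end{proof}

\begin{lemma}\label{L_greedy}
If {\rm(G1)} and {\rm(G3)} hold, then there is a random clean embedding $\phi$ of $(X,R)$ in $G_1$, with $\phi(R)\subseteq V_1$, such that
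\begin{equation}\label{E_spread}
\P(\phi(v)=u)=O(\Lambda^{-4})\qquad\text{for all $u\in[n]$ and $v\in R$ with }|\bar v|\ge4b .
\end{equation}
\end{lemma}

\begin{proof}
Embed the blocks in order, each time choosing uniformly among the copies given by (G3). Adding an atom does not increase $d$, so the image remains a clean base. Any given embedding of $\bar v$ occurs with probability $O(\kappa^{-|\bar v|})$.

By the minimality of $\bar v$, each non-empty $Y\subseteq\bar v\setminus\{v\}$ meets more than $\rho|Y|$ edges inside $X\cup\bar v$. We apply (G1), with $T$ consisting of $u$ and the neighbors of $\bar v$ in $X$. It shows that only $O(1)$ embeddings of $\bar v$ send $v$ to $u$.
\end{proof}

\subsection{Overlaps}
Let $E'$ be the set of edges that meet $W'$. The following definition describes the ways in which two images of $E'$ can intersect.

\begin{definition}
A {\it match} is a pair $(J,\pi)$, where $J\subseteq E'$ is non-empty and induces a connected graph on $Z=V(J)\cap W'$. The injection $\pi:V(J)\to X\cup W$ maps $J$ into $E'$, fixes the vertices in $X$, and maps vertices in $R$ to $R$ and vertices in $W'$ to $W'$. The {\it weight} of the match is $w=N^{-|Z|}p^{-|J|}$. Given embeddings $\phi,\phi'$ of $(X,R)$, the match is {\it possible} if $\phi(v)=\phi'(\pi(v))$ for all $v\in V(J)\cap R$.
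\end{definition}

\begin{lemma}\label{L_large}
There is a constant $c>0$ such that, for any $\phi$, $\phi'$ and $J$ with $z=|Z|\ge2b$, the total weight $\sigma(J)$ of the possible matches $(J,\pi)$ is at most $\kappa^{-c(z+D(Z))}$.
\end{lemma}

\begin{proof}
The map $\pi$ is already determined outside $Z$. Call a vertex of $W'$ a {\it hub} if its degree exceeds $D_0=2b/\delta$. Fix the set $Z_*\subseteq Z$ of vertices that are mapped to hubs, and consider the components $Y$ of $J$ on $Z\setminus Z_*$. Call $Y$ {\it light} if $|Y|<2b$ and $Y$ meets at most $\rho|Y|$ edges of $J$. Let $l$ be the number of light components, let $Z_1$ be their union, and let $Z_0=Z\setminus Z_1$.

We first count the maps $\pi$. There are at most $k^{|Z_*|}$ choices on $Z_*$, and then at most $kD_0^{|Y|}$ on each $Y$. If $|Y|\ge2b$, we use $k\le\kappa^{|Y|/2}$. If $|Y|<2b$ and $Y$ is not light, then there are only $O(1)$ choices. To see this, note that the images of $Y$ are connected sets of non-hubs, so each meets $O(1)$ others. If there were many, we could choose a large constant number of disjoint ones. Together with the $O(1)$ hubs to which they are all attached, they would form a bounded set with $d(\cdot/X')<0$, contrary to Lemma~\ref{L_deep}. Altogether, the number of maps is at most
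\[
O(1)^z\,k^{|Z_*|+l}\kappa^{|Z_0|/2}.
\]

Next, we bound the weight. A light component $Y$ that meets $j$ edges of $J$ has $N^{|Y|}p^j\ge\Lambda\ge k$, since either $j<\rho|Y|$, or else $j=\rho|Y|$ and $b$ divides $|Y|$. By \eqref{E_mu},
\[
1/w\ge k^l\mu(\pi(Z_0))\ge k^l\kappa^{0.9|Z_0|+\delta D(\pi(Z_0))}.
\]
As $J$ is connected on $Z$, each light component has a neighbor in $Z_*$. Thus $D(\pi(Z_0))\ge\max\{D_0|Z_*|,l\}$, and so
\[
\delta D(\pi(Z_0))\ge b|Z_*|+\delta l/2\ge b|Z_*|+\delta|Z_1|/4b.
\]
Combining these bounds, and summing over the $2^z$ choices of $Z_*$, we obtain $\sigma(J)\le\kappa^{-\delta z/5b}$ for large $n$.

On the other hand, $\sigma(J)\le k^z/\mu(Z)\le\kappa^{bz-\delta D(Z)}$. The lemma follows by taking the geometric mean of the two bounds, with weight $\delta/20b^2$ on the second.
\end{proof}

\begin{lemma}\label{L_overlap}
Let $\phi$ and $\phi'$ be independent and satisfy \eqref{E_spread}. Let $\Sigma$ be the total weight of all possible matches. Then $\Sigma=O(1)$ always, and $\E\Sigma=O(\Lambda^{-2})$.
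\end{lemma}

\begin{proof}
For each $v\in W'$, the sum of $2^{-D(Z)}$ over all $J$ with $v\in Z$ is at most $1$. Indeed, if we keep each edge of $E'$ with probability $1/2$, then $J$ is the set of kept edges that meet the component of $v$ in $W'$ with probability at least $2^{-D(Z)}$. Hence, by Lemma~\ref{L_large}, the possible matches with $|Z|>x_2=\max\{4b,3b/c\}$ have total weight at most $k\kappa^{-cx_2}\le\Lambda^{-2}$.

If $|Z|\le x_2$, then $|J|\le\rho|Z|$ by Lemma~\ref{L_deep}. The matches for which this inequality is strict have total weight $k^{O(1)}p^{\Omega(1)}$.

In the remaining matches, $d(Z/X')=d(\pi(Z)/X')=0$, the set $J$ contains all edges between $Z$ and $X'$, and $w=\kappa^{-|Z|}\le1/\Lambda$. By \eqref{E_mu}, all degrees in $Z$ and $\pi(Z)$ are $O(1)$. There are therefore $O(k)$ choices for $J$, and $O(k)$ for $\pi$. The matches with $|Z|\ge4b$ contribute $O(k^2\Lambda^{-4})$.

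Finally, if $|Z|<4b$, then $V(J)$ contains some $v\in R$ with $|\bar v|\ge4b$. By \eqref{E_spread}, the match is possible with probability $O(\Lambda^{-4})$, so these matches contribute $O(k^2\Lambda^{-5})$ to $\E\Sigma$. Moreover, given $\phi$, $\phi'$ and $J$, the vertex $\pi(v)\in R$ is determined. It has degree $O(1)$, which leaves $O(1)$ choices for $\pi$. So their contribution to $\Sigma$ is always $O(k/\Lambda)=O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P_tame}]
Fix $(X,W)$. Condition on $G_1$, and on the edges of $G_2$ inside $X$. This decides whether $X$ is a clean base. Suppose that (G2) holds, and that a random embedding $\phi$ as in Lemma~\ref{L_greedy} exists. Both are properties of $G_1$. If $W'=\emptyset$, there is nothing more to do.

Otherwise, extend $\phi$ by an injection $W'\to V_2\setminus X$, chosen uniformly among those that keep the image clean. By (G2), at least half of all injections do so. Hence any $z$ vertices of $W'$ have prescribed images with conditional probability at most $3N^{-z}$. We apply \eqref{E_Jan} in $G_2$ to the edge sets $\phi(E')$, with weights $\P(\phi)p^{-|E'|}$. Then $\E\xi=1$ and
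\[
\Delta=\E\big[p^{-|\phi(E')\cap\phi'(E')|};\ \phi(E')\cap\phi'(E')\ne\emptyset\big],
\]
where $\phi'$ is an independent copy of $\phi$.

The common edges split into possible matches $(J_i,\pi_i)$ with disjoint sets $Z_i$, such that $\phi'\circ\pi_i=\phi$ on $Z_i$. Given $\phi$ and $\phi'|_R$, a given family of matches arises in this way with probability at most $3\prod_iN^{-|Z_i|}$. Therefore, by Lemma~\ref{L_overlap},
\[
\Delta\le3\,\E[e^\Sigma-1]=O(\Lambda^{-2}).
\]
So the conditional probability that there is no clean embedding is $e^{-\Omega(\Lambda^2)}$.

A tame extension has $O(k)$ edges, so each $X$ has $k^{O(k)}=n^{O(1)}$ of them. The result follows by \eqref{E_bases} and Lemmas~\ref{L_typ} and~\ref{L_greedy}.
\end{proof}

\subsection{The construction}
Assume from now on that the conclusions of Lemma~\ref{L_typ} and Proposition~\ref{P_tame} hold. We first remove the assumption of tameness.

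\begin{lemma}\label{L_ext}
Let $X$ be clean, with $d(X)\le K$ in $G$. Let $(X,W)$ be an extension with at most $k$ vertices, such that $d(Y/X)\ge-\eta|Y|$ for all $Y\subseteq W$. Then it has a clean embedding in $G$.
\end{lemma}

\begin{proof}
We use induction on $|W|$, the case $W=\emptyset$ being trivial. Let $Y\subseteq W$ minimize
\[
f(Y)=d(Y/X)+2\eta|Y|-\eps\eta D(Y).
\]
Since $D(W)\le2(\rho+\eta)|W|<|W|/\eps$, we have $f(W)>0=f(\emptyset)$. Thus $Y\ne W$, and by induction $(X,Y)$ has a clean embedding. Its image is a base, because $f(Y)\le0$ gives $d(Y/X)\le\eta k=2K$. The minimality of $f(Y)$ says precisely that $(X\cup Y,W\setminus Y)$ is tame, so Proposition~\ref{P_tame} applies.
\end{proof}

What remains is the unfolding argument of \cite[\S3]{KMN26}, restricted to clean embeddings.

\begin{proof}[Proof of Theorem \ref{T_UB}]
By \eqref{E_rho}, there are a graph $A$ and an edge $e^*$ of $\langle A\rangle_H\setminus A$ such that $e(Y)\le(\rho+\eta/2)|Y\setminus e^*|$ for all $Y\subseteq V(A)$. For $X\subseteq V(A)$, let $C(X)$ be the smallest set $Y\supseteq X$ that minimizes $d(Y)+\eta|Y|$. By \eqref{E_sub}, $C(X)$ is well defined and increasing in $X$. Note that $C(e^*)=e^*$, and that $d(Y/C(X))\ge-\eta|Y|$ for all $Y$ outside $C(X)$. If $|X|\le h$, then
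\[
\eta|C(X)|/2\le d(C(X))+\eta|C(X)|\le K,
\]
so $|C(X)|\le k$ and $d(C(X))\le K$.

We claim that, for each edge $f$ of $\langle A\rangle_H$, every embedding of $A[C(f)]$ in $G$ with clean image maps $f$ to an edge of $\langle G\rangle_H$. This is clear if $f\in A$. Otherwise, $f$ completes a copy of $H$, with vertex set $X$ say. By Lemma~\ref{L_ext}, the embedding extends to a clean embedding of $A[C(X)]$. This restricts to a clean embedding of $A[C(g)]$, for each other edge $g$ of the copy. By induction on the activation time, the images of all these edges become active, and hence so does that of $f$.

Taking $f=e^*$, we see that every clean pair becomes active. By (G2), all but $o(n)$ vertices are clean, and each clean vertex forms a clean pair with all but $o(n)$ others. Any two clean vertices therefore have an active $K_{h-2}$ in their common active neighborhood, so the clean vertices become a clique. This vertex set depends only on $G_1$. As $np\ge n^{\Omega(1)}$, with high probability every vertex has at least $h$ neighbors in it in $G_2$. All remaining edges are then activated.
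\end{proof}

Theorems~\ref{T_LB} and~\ref{T_UB} together prove Theorem~\ref{T_main}.

\section{Extremal graphs}\label{S_ex}

In this section, we prove Theorem~\ref{T_ex}. Both of our graphs have more edges than vertices after the deletion of any edge, and so $\rho>1$ by \eqref{E_rho}. By Theorem~\ref{T_main}, it then follows from $p_c=n^{-1/r+o(1)}$ that $\rho=r$. From now on, we put $d(Y)=r|Y|-e(Y)$.

\subsection{The graph $H^-$}
Obtain $H^-$ from $K_{2r}$ by adding a vertex of degree $r+1$.

\begin{prop}
For every $r\ge2$, we have $n\,p_c(n,H^-)^r=\Theta(\log^{1-r}n)$.
\end{prop}

\begin{proof}
By \cite[Theorem 4]{BK24}, any $H$ with $v(H)\ge4$ and minimum degree at least $2$ satisfies $np_c^{\lambda}=\Omega(\log^{1-\lambda}n)$. Here $\lambda$ is the minimum of $(e(H)-e(F)-1)/(v(H)-v(F))$ over subgraphs $F$ with $2\le v(F)<v(H)$. For $H^-$ we have $\lambda=r$, since $2r^2-\binom j2\ge r(2r+1-j)$ for $2\le j\le2r$, with equality at $j=2r$.

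For the upper bound, note that an active clique on at least $2r$ vertices absorbs every vertex with $r$ neighbors in it. So we can grow a clique as in the study of contagious sets \cite{FKR17}. Let $np^r=M\log^{1-r}n$. Split the vertices into a pool of size $\lceil n/2\rceil$ and $\lfloor n^{1/3r}\rfloor$ nearly equal groups. Each group contains a $K_{2r}$ with probability $1-o(1)$.

We make one attempt per group, with this $K_{2r}$ as the first {\it batch}. Given a batch of size $s$, expose its edges to the pool. If at least $2s$ pool vertices have $r$ neighbors in the batch, remove $2s$ of them to form the next batch. Otherwise, the attempt fails. It succeeds on reaching a batch of size $s>1/2p$. No edge is exposed twice, and the pool loses only $O(n^{1/3r}/p)=o(n)$ vertices in total.

For $s\le1/p$, the number of suitable pool vertices dominates a binomial variable with $\lfloor n/3\rfloor$ trials and mean $2s(s/s_*)^{r-1}$, where $s_*=\Theta(M^{-1/(r-1)}\log n)$. Thus a step succeeds with probability at least $\min\{1,s/s_*\}^{2(r-1)s}e^{-4s}$ if $s\le2s_*$, and at least $1-e^{-s/2}$ otherwise. As $s$ doubles in each step, an attempt succeeds with probability at least $e^{-O(s_*)}$, which exceeds $n^{-1/4r}$ for large $M$. So, with high probability, some attempt succeeds, and its last batch brings $\Omega(n)$ vertices into the clique. After adding an independent copy of $\Gnp$, with high probability every vertex has $r$ neighbors in this clique.
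\end{proof}

\subsection{Cells}
We will assemble $H^+$ from pieces that cannot be mistaken for one another. As in the work of Erd\H os and R\'enyi \cite{ER63} on asymmetric graphs, a random graph supplies them. Let $m=4r+1$.

\begin{lemma}\label{L_cell}
For all large $r$, there are graphs $S\subset B$ on $[m]$, with $e(B)=rm-4$ and $e(S)=rm-28$, such that:
\begin{enumerate}[nosep,label=\rm(\alph*)]
\item in $S$, all degrees are at least $0.49m$, any two vertices have at least $m/5$ common neighbors, and any set of at least $m/1000$ vertices spans at least two edges;
\item in $B$, every non-empty $Z\subsetneq[m]$ has $d(Z)\ge100$;
\item every non-identity permutation of $[m]$ maps at least two edges of $S$ to non-edges of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Chernoff bounds, $\mathcal G_{m,1/2}$ has the following properties with probability $1-o(1/m)$: all degrees are $(1/2+o(1))m$, all codegrees are $(1/4+o(1))m$, and every set $Z$ spans $|Z|^2/4+o(m^2)$ edges.

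A permutation $\pi$ that moves $j\ge2$ vertices moves at least $j(m-2)/2$ pairs. We can choose a third of these pairs $f$ so that the sets $\{f,\pi(f)\}$ are disjoint. So, with probability $1-e^{-\Omega(jm)}$, it maps at least $26$ edges to non-edges. There are at most $m^j$ such permutations.

Since $rm=\binom m2/2$, there are exactly $rm-4$ edges with probability $\Omega(1/m)$. Hence some graph $B$ with this many edges has all the above properties. Delete any $24$ edges to obtain $S$. Then (a) and (c) hold. For (b), use $e(Z)\le|Z|^2/2$ if $|Z|\le0.4m$, and $e(Z)=|Z|^2/4+o(m^2)$ if $0.4m<|Z|<0.6m$. Otherwise, with $w=m-|Z|$, we have $d(Z)\ge w(0.49m-w/2-r)$.
\end{proof}

An {\it anchor} is a tuple $\bs=(s_1,\dots,s_m)$ of vertices carrying a copy of $S$, and a {\it cell} is a tuple $\bu=(u_1,\dots,u_m)$ carrying a copy of $B$. Fix $I\subseteq\{16,\dots,m\}$ of size $r+1$, and write $s_I=\{s_i:i\in I\}$. A {\it label} is a vertex joined to all of $s_I$. We connect these objects by five kinds of {\it bundles} of edges:
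\begin{itemize}[nosep]
\item the cell $\bu$ {\it lists} the label $x$, by the edges $u_1x$, $u_2x$, $u_3x$;
\item the cell $\bu$ {\it spends} the label $x$, by the edges $u_4x$, $u_5x$;
\item the cell $\bv$ is a {\it child} of the cell $\bu$, by the edges $u_6v_8$, $u_7v_9$;
\item the cell $\bu$ is a {\it source}, by the edges $s_iu_i$ for $10\le i\le13$;
\item the cell $\bu$ is {\it marked}, by the edges $s_{14}u_{14}$, $s_{15}u_{15}$.
\end{itemize}

\subsection{The graph $H^+$}

\begin{definition}
The graph $H=H^+$ consists of an anchor $\bs$ and eight disjoint {\it parts} attached to it:
\begin{itemize}[nosep]
\item the {\it label part} is a single label $y$;
\item for $c=1,2,3$, a {\it source part} has a source $\bu$, a label $x$, and the edge $u_cx$;
\item for $c=1,2,3$, a {\it growth part} has a cell $\bu$ that lists two labels $x$ and $x'$, a child $\bv$ of $\bu$ that spends $x$, and the edge $v_cx'$;
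\item the {\it trigger part} has a marked cell $\bt$ that lists two labels $z$ and $z'$, and the edge $zz'$.
\end{itemize}
\end{definition}

The anchor has $d=28$, and the four kinds of parts add $-1$, $-2$, $-5$ and $-7$ to this. Therefore $d(V(H))=28-1-6-15-7=-1$. For $W\subseteq V(H)$, let $\ex(W)$ be the number of edges that meet $W$, minus $r|W|$. Then $\ex(W)=d(V(H)\setminus W)+1$.

\begin{lemma}\label{L_H}
We have $\ex(W)=1$ if $W$ is $V(H)$, $\{y\}$, the cell of a source part, or the child $\bv$ in a growth part. For every other non-empty $W$, we have $\ex(W)\ge2$.
\end{lemma}

\begin{proof}
Let $Z=V(H)\setminus W$, and assume that $Z\ne\emptyset$. There are $12$ labels, and $57$ edges other than those inside a cell, inside the anchor, or between a label and the anchor. So if $Z$ splits a cell or the anchor, then $d(Z)\ge100-12-57$ by Lemma~\ref{L_cell}(b). Suppose that it splits neither. If $Z$ avoids the anchor, then $d(Z)\ge r-57$ when $Z$ contains a label, and $d(Z)\ge4$ otherwise.

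Finally, if $Z$ contains the anchor, then $\ex$ is additive over the parts. We have $\ex(\{y\})=1$. In a source part, the cell gives $1$, while the label, with or without the cell, gives $2$. In a growth part, $\bv$, $\bu$ and their union give $1$, $4$ and $3$. The cell $\bt$ gives $4$. In a growth or trigger part, a single label gives at least $4$, and adding a label always increases $\ex$.
\end{proof}

\begin{prop}\label{P_above}
For every $\eps>0$ and $p=n^{-1/(r+\eps)}$, with high probability $\Gnp$ percolates.
\end{prop}

\begin{proof}
Fix $j>2/\eps$. Build a graph $A$ from a copy of $H$ minus an edge, as follows. Add vertices $x_1,\dots,x_{j+h}$, each joined to $r$ vertices of $s_I$. Add a source $\bu^0$, and cells $\bu^1,\dots,\bu^j$ such that $\bu^i$ is a child of $\bu^{i-1}$ and spends $x_i$. Finally, make $\bu^j$ marked.

The dynamics first complete the copy of $H$. After that, any one part can be exchanged for a copy on the new vertices, so every such copy that lacks one edge is completed. By the label part, all $x_i$ become labels. By the source parts, $\bu^0$ comes to list them all. By the growth parts and induction, $\bu^i$ comes to list $x_{i+1},\dots,x_{j+h}$. By the trigger part, the last $h$ labels become a clique.

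By Lemma~\ref{L_H}, $d\ge0$ on all subsets of $H$ minus an edge. This property is preserved when we add a vertex with $r$ edges, or a cell with at most four edges to earlier vertices. So $d\ge-2$ on all subsets of $A$. If we omit any one cell $\bu^i$, then the rest of $A$ can be built by such steps, by adding the cells in the order $\bu^0,\dots,\bu^{i-1},\bu^j,\dots,\bu^{i+1}$. Thus a set with $d<0$ has more than $j$ vertices. Every subgraph of $A$ therefore has edge-to-vertex ratio less than $r+\eps$, and $\Gnp$ contains $A$ with high probability \cite[Theorem 3.4]{JLR00}.

Since $y$ has degree $r+1$, an active clique on at least $h$ vertices absorbs every vertex with $r$ neighbors in it. For a set of size $t$, with $r\le t<n$, the probability that no outside vertex has $r$ neighbors in it is at most $\exp(-p^r\lfloor t/r\rfloor(n-t))$. As $np^r=n^{\Omega(1)}$, the sum over all such sets is $o(1)$.
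\end{proof}

\subsection{Colonies}
It remains to show that $H^+$-percolation fails when labels are scarce. The following graphs describe all that can then be activated.

\begin{definition}
A {\it colony} consists of an anchor $\bs$, a set $X$ of labels, and a sequence of cells, all vertex-disjoint. Each cell is of one of four types:
\begin{itemize}[nosep]
\item a source, which lists all of $X$;
\item a cell that just lists two labels;
\item a marked cell, which lists two labels that are joined by an edge;
\item a child of an earlier cell $\bu$, which spends one of the labels listed by $\bu$, and lists the others.
\end{itemize}
There is exactly one marked cell, and there are no further edges.
\end{definition}

\begin{lemma}\label{L_recog}
Let $\Gamma$ be a disjoint union of colonies. Every embedding in $\Gamma$ of $S$ minus at most one edge has the form $i\mapsto u_i$, where $\bu$ is a cell or an anchor of $\Gamma$.
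\end{lemma}

\begin{proof}
Call a vertex of $\Gamma$ {\it plain} if it has index greater than $15$ in a cell or an anchor. The other vertices can be properly colored with $32$ colors: $15$ for the indices in cells, $15$ for those in anchors, and two for labels. By Lemma~\ref{L_cell}(a), at most $0.032m$ vertices of the embedded graph are not plain. So any two of its vertices have a plain common neighbor in it. Adjacent plain vertices lie in the same cell or anchor, and hence all its plain vertices lie in a single one, say $\bu$.

Each embedded vertex now has at least $0.45m$ plain neighbors in $\bu$, whereas a vertex outside $\bu$ has at most $r+1<0.45m$. So the embedding is a permutation of $\bu$. It is the identity, by Lemma~\ref{L_cell}(c).
\end{proof}

\begin{lemma}\label{L_closed}
Let $\ell\ge h$ and $L\ge3mh\ell$. Suppose that a graph $G$, on at least $L$ vertices, satisfies:
\begin{enumerate}[nosep,label=\rm(\roman*)]
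\item every set of at most $L$ vertices has $d\ge0$;
\item for every copy of $H$ minus an edge in $G$, at most $\ell$ vertices outside its anchor have $r$ or more neighbors in $s_I$.
\end{enumerate}
Then $G$ does not percolate.
\end{lemma}

\begin{proof}
In this proof, a set is {\it tight} if it has $d=0$ in $G$. By (i) and \eqref{E_sub}, a union of tight sets is tight, and disjoint tight sets have no edge of $G$ between them, provided that the union has at most $L$ vertices. Say that a colony on a subset of $V(G)$ {\it fits} if:
\begin{enumerate}[nosep,label=(C\arabic*)]
\item it contains every edge of $G$ between its vertices;
\item $X$ is the set of all vertices outside $\bs$ with at least $r$ neighbors in $s_I$ in $G$, and $|X|\le\ell$;
\item it contains a tight set $U_0\supseteq\bs\cup X$ of size at most $2\ell$, and each cell with $g$ ancestors lies in a tight subset of the colony that contains $U_0$ and has size at most $2\ell+m(g+1)$.
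\end{enumerate}
A child lists one label fewer than its parent, so $g\le\ell$. Thus every vertex of such a colony lies in a tight subset of size at most $2m\ell$.

Let $\Gamma$ be a disjoint union of colonies that fit, with as many vertices as possible. No edge of $G$ joins two of the colonies, so $G\cup\Gamma$ induces $\Gamma$ on $V(\Gamma)$. The graph $G\cup\Gamma$ is not complete, as either $\Gamma$ has an anchor or else (i) applies. It therefore suffices to show that, if $\psi$ embeds $H\setminus e$ in $G\cup\Gamma$, then $\psi(e)\in\Gamma$.

Let $W$ be the set of vertices of $H$ that $\psi$ maps outside $V(\Gamma)$. Suppose that $W\ne\emptyset$. Choose a tight set $U\subseteq V(\Gamma)$, of size at most $2mh\ell$, that contains $\psi(V(H)\setminus W)$ and any one prescribed vertex of $\Gamma$. The edges of $H\setminus e$ that meet $W$ are mapped into $G$, so
\[
0\le d(U\cup\psi(W))\le\mathbf 1\{e\text{ meets }W\}-\ex(W).
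\]
By Lemma~\ref{L_H}, equality holds throughout. Hence $e$ meets $W$, the set $W$ is one of those listed in that lemma, and the only edges of $G$ from $\psi(W)$ to $V(\Gamma)\cup\psi(W)$ are images of edges of $H\setminus e$.

{\it Case 1.} Suppose that $W=V(H)$. Then $\psi(H\setminus e)$ is a tight induced subgraph of $G$, with no edge to $V(\Gamma)$. Define $X$ by (C2), for the anchor $\psi(\bs)$. It avoids $V(\Gamma)$, meets $\psi(V(H))$ exactly in its labels, and has size at most $\ell$ by (ii). The set $U_0=\psi(V(H))\cup X$ has $d\le0$. So it is tight, and each additional vertex brings only its $r$ edges to the anchor. The cells of $\psi(H)$ and the labels $X$ now define a colony on $U_0$ that fits. This contradicts the maximality of $\Gamma$.

In all other cases, including $W=\emptyset$, the anchor of $H$ lies outside $W$. By Lemma~\ref{L_recog}, it is mapped to a cell or an anchor of $\Gamma$, preserving indices, and so is each cell outside $W$. In $\Gamma$, a vertex outside a cell or an anchor has more than five neighbors in it only if the vertex is a label of that anchor. Since $\psi(z)$ has at least $r$ neighbors in $\psi(\bs)$, it follows that $\psi(\bs)$ is the anchor of a colony, and that all labels outside $W$ are mapped to its labels. Each cell outside $W$ has at least two edges to the anchor or to these labels, so it is mapped to a cell of the same colony.

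{\it Case 2.} Suppose that $W=\{y\}$. Then $\psi(y)\in X$ by (C2), a contradiction.

{\it Case 3.} Suppose that $W$ is the cell of a source part, or the child in a growth part. In the first situation, add $\psi(W)$ to the colony as a source. In the second, $\psi(\bu)$ lists both $\psi(x)$ and $\psi(x')$, and we add $\psi(W)$ as a child of $\psi(\bu)$ that spends $\psi(x)$. Either way, the enlarged colony contains all $rm$ edges of $G$ at $\psi(W)$ that come from $H\setminus e$, so (C1) holds. For (C3), add $\psi(W)$ to $U_0$, or to the tight set of $\psi(\bu)$. Again, this contradicts maximality.

{\it Case 4.} We are left with $W=\emptyset$. If $e$ lies inside a cell or the anchor, or joins a label to the anchor, then $\psi(e)\in\Gamma$. The same is true if $e$ lies in a bundle, since a colony that contains one edge of a bundle contains all of it. Three kinds of edges remain.
\begin{itemize}[nosep]
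\item If $e=u_cx$ in a source part, then $\psi(\bu)$ is a source, and so lists $\psi(x)$.
\item If $e=v_cx'$ in a growth part, then $\psi(\bv)$ is a child of $\psi(\bu)$ and spends $\psi(x)$. It lists $\psi(x')$, because $\psi(\bu)$ does and $\psi(x')\ne\psi(x)$.
\item If $e=zz'$, then $\psi(\bt)$ is the marked cell, and $\psi(z)$ and $\psi(z')$ are the two adjacent labels that it lists.
\end{itemize}
In each case $\psi(e)\in\Gamma$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_ex}]
Only $H=H^+$ remains. Put
\[
L=\Big\lfloor\frac{\log n}{3r^2\log\log n}\Big\rfloor,\qquad
\ell=\Big\lfloor\frac{L}{3mh}\Big\rfloor,\qquad
np^r=\kappa=\frac{\ell}{10(r+1)}.
\]
We check the assumptions of Lemma~\ref{L_closed} for $\Gnp$. The probability that (i) fails is at most
\[
\sum_{x\le L}n^x(x^2p)^{rx+1}\le L^3p\,(\kappa L^{2r})^L\le n^{-1/r+(2r+1)/3r^2+o(1)}=o(1).
\]
The graph $H$ minus an edge has exactly $rh$ edges. So, with $j=\ell-h$, the probability that (ii) fails is at most
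\[
e(H)\,\kappa^h\,\frac{((r+1)\kappa)^j}{j!}\le e(H)\,\kappa^h\,2^{-j}=o(1).
\]
Hence $np_c^r=\Omega(\log n/\log\log n)$. Together with Proposition~\ref{P_above}, this shows that $p_c=n^{-1/r+o(1)}$, and so $\rho(H^+)=r$. The matching upper bound is Theorem~\ref{T_main} with $b=1$.
\end{proof}

\end{document}
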